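\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\GL{\mathbf{GL}}
\newcommand\Sp{\mathbf{Sp}}
\newcommand\of{\mathcal O_F}
\newcommand\tran{{}^t}
\newcommand\speh{\mathcal U(\delta,2)}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[One test vector for Speh representations]{One test vector shows that Speh representations are relatively discrete}
\author{Claude}
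\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 22E35}
\keywords{Speh representation, symplectic period, relative discrete series, Howe vector}

\begin{abstract}
Let $\delta$ be a discrete series representation of $\GL_n(F)$, where $F$ is a $p$-adic field and $p$ is odd.
We give a short proof of the theorem of Jacquet and Smith that the Speh representation $\speh$ is square integrable on $\Sp_{2n}(F)\backslash\GL_{2n}(F)$.
The proof bounds the $L^2$-norm of one relative matrix coefficient by that of an ordinary matrix coefficient of $\delta$.
No exponents are computed and no Plancherel formula is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a finite extension $F$ of $\mathbb Q_p$, with $p$ odd, and an integer $n\geq 2$.
Put $G=\GL_{2n}(F)$, $H=\Sp_{2n}(F)$ and $X=H\backslash G$.
Each discrete series representation $\delta$ of $\GL_n(F)$ gives rise to a Speh representation $\speh$ of $G$.
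The conjectures of Sakellaridis and Venkatesh \cite{SV} place $\speh$ in the discrete spectrum of $X$.
The purpose of this note is to give an elementary proof that it does lie there (Theorem~\ref{thm-main}).

The theorem is due to Jacquet, whose proof is unpublished and which we have not seen, and to Smith \cite{Smith}.
Smith starts from the results of Heumos and Rallis \cite{HR} that $\speh$ is $H$-distinguished and that generic representations are not.
He determines the split parabolic subgroups of the symmetric pair, studies the Jacquet modules of $\speh$ by the Geometric Lemma, and applies the square integrability criterion of Kato and Takano \cite{KT10}.
Lapid and Offen \cite{LO} later obtained the theorem as a corollary of their Plancherel formula for $X$.
Their work rests on the Plancherel formula for $\GL_n(F)$, the inner product of Lapid and Mao \cite{LM}, and an identity of Bessel distributions.
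It also yields the converse of the theorem, which we do not address.

Our proof examines a single function.
Since $\delta$ is generic, it contains a Howe vector: an eigenvector for a congruence subgroup, whose eigencharacter is given by a nilpotent Jordan block.
Two copies of this vector produce a generator of the standard module of $\speh$, and hence a function $\varphi$ on $X$ that is an eigenvector for a congruence subgroup $K$ of $G$.
We then make two observations.
\begin{enumerate}
\item The function $\varphi$ is supported on the double cosets $H\diag(1,b)K$, where $b\in\GL_n(F)$.
The reason is that the cyclic subspaces of an operator that is self-adjoint for a symplectic form are isotropic.
\item The integral of $|\varphi|^2$ over such a double coset equals the integral of $|c|^2$ over the corresponding double coset in $\GL_n(F)$, where $c$ is a matrix coefficient of $\delta$.
\end{enumerate}
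Square integrability therefore passes directly from $\delta$ to $\speh$.
The argument does not assume that $\speh$ is distinguished or unitarizable, and it proves both facts along the way.

The tools have a long history.
Howe vectors and the proof of their existence are standard; see \cite{Rodier,Baruch}.
Locating the support of an eigenfunction by lattice duality, and then comparing volumes with those in a smaller group, is the method of Howe and Moy \cite{HM} for Hecke algebras.
The invariant form that we use is that of \cite{HR}, written as an integral over the closed orbit as in \cite{LO,Smith-support}; the second of these papers uses the support of its relative matrix coefficients to study relative supercuspidality.
The comparison of $X$ with $\GL_n$ goes back to the global work of Jacquet and Rallis \cite{JR}.
We have not found observations (1) and (2), or the resulting proof, in the literature.

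The note is arranged as follows.
Section~\ref{sec-notation} fixes notation and measures.
Section~\ref{sec-speh} states the four results that we quote and recalls the invariant form.
We construct the test vector in Section~\ref{sec-howe}.
In Section~\ref{sec-main} we deduce the theorem from (1) and (2), and then prove these two statements.

\section{Notation and terminology}\label{sec-notation}
Write $\of$ for the ring of integers of $F$, $\varpi$ for a uniformizer, and $\val$ and $|\cdot|_F$ for the normalized valuation and absolute value.
Let $\psi$ be a character of $F$ that is trivial on $\of$ but not on $\varpi^{-1}\of$.
We abbreviate $\GL_r(F)$ to $G_r$, and set $\nu=|\det(\cdot)|_F$.
The standard basis of the space $F^r$ of column vectors is $e_1,\dots,e_r$.
Representations are smooth and complex.
A discrete series representation is an irreducible one with unitary central character whose matrix coefficients are square integrable modulo the centre.

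\subsection{Relative matrix coefficients}
Let $Z$ be the centre of $G$, and let $\pi$ be a representation of $G$ with a unitary central character.
A form $\lambda\in\Hom_H(\pi,1)$ and a vector $f\in\pi$ define the relative matrix coefficient $\varphi_{\lambda,f}(g)=\lambda(\pi(g)f)$, a function on $H\backslash G$.

\begin{defn}
We call $\pi$ \emph{$H$-relatively discrete} if $\Hom_H(\pi,1)\neq0$ and $|\varphi_{\lambda,f}|$ is square integrable on $ZH\backslash G$ for all $\lambda$ and all $f$.
\end{defn}

To remove the centre, put
\[
G_n^\flat=\{b\in G_n: 0\leq\val\det b<2n\},\qquad G^\flat=\{g\in G: 0\leq\val\det g<2n\}.
\]
Each coset of the centre meets $G^\flat$ in one $\of^\times$-orbit, and meets $G_n^\flat$ in two.
Also $\det H=1$.
Hence $|\varphi_{\lambda,f}|$ is square integrable on $ZH\backslash G$ if and only if it is so on $H\backslash G^\flat$, and the matrix coefficients of a discrete series representation of $G_n$ are square integrable on $G_n^\flat$.

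\subsection{Conventions for the symplectic group}
All symplectic subgroups of $G$ are conjugate.
We take $H=\{g\in G:\tran g\ve g=\ve\}$ and use the block matrices
\[
\ve=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
u(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad
\bar u(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\quad
l_b=\begin{pmatrix}1&0\\0&b\end{pmatrix},
\]
where $y\in\Mat_n(F)$ and $b\in G_n$.
Let $Q$ be the parabolic subgroup of $G$ formed by the elements $u(y)\diag(a,b)$.
Let $S\subset\Mat_n(F)$ be the space of symmetric matrices, with a Haar measure $dy$.
The map $y\mapsto\tran byb$ multiplies volumes in $S$ by $\nu(b)^{n+1}$.

The group $H$ is the fixed group of the involution $g\mapsto\ve^{-1}\,\tran g^{-1}\ve$, which sends $u(y)\diag(a,b)\bar u(y')$ to $u(\tran y)\diag(\tran b^{-1},\tran a^{-1})\bar u(\tran y')$.
Such factorizations are unique, so
\begin{equation}\label{eq-cell}
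u(y)\diag(a,b)\bar u(y')\in H\iff y,y'\in S\ \text{ and }\ b=\tran a^{-1}.
\end{equation}
These elements form the big cell of $H$, and we choose the Haar measure on $H$ whose restriction to this cell is
\begin{equation}\label{eq-haar}
dh=\nu(a)^{-(n+1)}\,dy\,da\,dy'.
\end{equation}
The Haar measures on $G_n$ and $G$ are normalized in Section~\ref{sec-howe}, and $H\backslash G$ carries the quotient measure.

\section{Speh representations}\label{sec-speh}
Fix a discrete series representation $(\delta,V)$ of $G_n$.
Let $Q$ act on $V\otimes V$ by
\[
\sigma\big(u(y)\diag(a,b)\big)=\nu(ab^{-1})^{(n+1)/2}\,\delta(a)\otimes\delta(b).
\]
The normalized induced representation $\pi=\nu^{1/2}\delta\times\nu^{-1/2}\delta$ consists of the smooth functions $f:G\to V\otimes V$ with $f(qg)=\sigma(q)f(g)$ for $q\in Q$.
It is admissible and its central character is unitary.
The Speh representation $\speh$ is its unique irreducible quotient.

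We quote four classical results.
\begin{description}
\item[F1 (Langlands quotient)] The standard intertwining integral
\[
(\mathcal Jf)(g)=\int_{\Mat_n(F)}f(\bar u(y)g)\,dy
\]
converges on $\pi$.
Its kernel is a proper subrepresentation that contains every proper subrepresentation of $\pi$.
Thus $\speh=\pi/\ker\mathcal J$.
See \cite[Chapter~XI, \S2]{BW} or \cite{Konno}.

\item[F2 (Genericity)] There is a nonzero linear form $W$ on $V$ such that $W\circ\delta(x)=\psi(\sum_i x_{i,i+1})\,W$ for all upper triangular unipotent $x\in G_n$ \cite[Theorems~9.3 and~9.7]{Z}.

\item[F3 (Contragredient)] The representation $a\mapsto\delta(\tran a^{-1})$ is isomorphic to the contragredient of $\delta$ \cite[Theorem~2]{GK}.

\item[F4 (Multiplicity one)] An irreducible representation of $G$ has at most one $H$-invariant linear form, up to a scalar \cite[Theorem~2.4.2]{HR}.
\end{description}
We use F4 only in the last line of the proof, to pass from one invariant form to all of them.

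By F3 there is a nondegenerate pairing $\ell:V\otimes V\to\C$ that is invariant under the operators $\delta(a)\otimes\delta(\tran a^{-1})$.
For $q=u(y)\diag(a,\tran a^{-1})$ in $Q\cap H$ we have $\ell\circ\sigma(q)=\nu(a)^{n+1}\ell$, and $\nu(a)^{n+1}$ is the modular character of the Siegel parabolic subgroup $Q\cap H$ at $q$.
Integration over the compact space $(Q\cap H)\backslash H$ therefore defines an $H$-invariant form on $\pi$.
As usual, it can be computed on the big cell:
\begin{equation}\label{eq-lambda}
\lambda(f)=\int_{(Q\cap H)\backslash H}\ell(f(h))\,dh=\int_S\ell\big(f(\bar u(y))\big)\,dy.
\end{equation}

\section{Congruence subgroups and Howe vectors: a generator of $\pi$}\label{sec-howe}
Choose $v_0\in V$ with $W(v_0)\neq0$, and $m\geq1$ so large that $1+\varpi^m\Mat_n(\of)$ fixes $v_0$.
Put
\[
\Lambda_n=\varpi^m\Mat_n(\of),\quad K_n=1+\Lambda_n,\qquad
\Lambda=\varpi^m\Mat_{2n}(\of),\quad K=1+\Lambda,
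\]
and give $K_n$ and $K$ volume one.
Let $\gamma\in\Mat_n(\of)$ be the Jordan block with $\gamma e_i=e_{i+1}$ for $i<n$ and $\gamma e_n=0$, and let $\beta=\diag(\gamma,\gamma)$.
Since $(1+y)(1+y')\equiv1+y+y'$ modulo $\varpi^{2m}$, the formulas
\[
\chi_n(1+y)=\psi\big(\varpi^{-2m}\tr(\gamma y)\big),\qquad
\chi(1+y)=\psi\big(\varpi^{-2m}\tr(\beta y)\big)
\]
define unitary characters of $K_n$ and $K$.
Explicitly, $\chi_n(k)=\psi(\varpi^{-2m}\sum_ik_{i,i+1})$.

\begin{lem}[Howe vector]\label{lem-howe}
There is a nonzero $v\in V$ such that $\delta(k)v=\chi_n(k)v$ for all $k\in K_n$.
\end{lem}

\begin{proof}
Let $t=\diag(1,\varpi^{2m},\dots,\varpi^{2m(n-1)})$.
The vector
\[
v=\int_{K_n}\chi_n(k)^{-1}\delta(kt^{-1})v_0\,dk
\]
transforms as required.
Write $k\in K_n$ as $k_+k_-$, with $k_+\in K_n$ upper triangular unipotent and $k_-\in K_n$ lower triangular.
Conjugation by $t$ multiplies the $(i,j)$ entry by $\varpi^{2m(i-j)}$.
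Hence $tk_-t^{-1}$ lies in $K_n$ and fixes $v_0$, while $W\circ\delta(tk_+t^{-1})=\chi_n(k_+)W=\chi_n(k)W$.
It follows that $W(\delta(t)v)=W(v_0)\neq0$.
\end{proof}

Fix such a vector $v$.

\begin{lem}\label{lem-generator}
There is $f_0\in\pi$ such that $\pi(k)f_0=\chi(k)f_0$ for all $k\in K$, and such that $f_0(\bar u(y))$ equals $v\otimes v$ for $y\in\Lambda_n$ and vanishes for $y\notin\Lambda_n$.
This vector generates $\pi$.
\end{lem}

\begin{proof}
We have the Iwahori factorization
\begin{equation}\label{eq-iwahori}
K=u(\Lambda_n)\diag(K_n,K_n)\,\bar u(\Lambda_n),
\end{equation}
and $\chi(u(y)\diag(a,b)\bar u(y'))=\chi_n(a)\chi_n(b)$.
So $Q\cap K$ acts on $v\otimes v$ by $\chi$.
We may therefore define $f_0(qk)=\chi(k)\sigma(q)(v\otimes v)$ on $QK=Q\bar u(\Lambda_n)$, and $f_0=0$ elsewhere.
This function has the first two properties.
Finally $(\mathcal Jf_0)(1)=\vol(\Lambda_n)\,v\otimes v\neq0$, so $f_0$ lies in no proper subrepresentation, by F1.
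\end{proof}

The two functions that we compare are
\[
\varphi(g)=\lambda(\pi(g)f_0)\quad(g\in G),\qquad c(b)=\ell(v\otimes\delta(b)v)\quad(b\in G_n).
\]
The first satisfies
\begin{equation}\label{eq-equivariance}
\varphi(hgk)=\chi(k)\varphi(g),\qquad h\in H,\ k\in K.
\end{equation}
The second is a matrix coefficient of $\delta$.
It is not identically zero, because $\ell$ is nondegenerate and the translates of $v$ span $V$.
By Lemma~\ref{lem-howe} and the invariance of $\ell$, the function $|c|$ is $K_n$-invariant on both sides.

\section{Application of the test vector}\label{sec-main}

\begin{thm}\label{thm-main}
For every discrete series representation $\delta$ of $\GL_n(F)$, the Speh representation $\speh$ is $\Sp_{2n}(F)$-relatively discrete.
\end{thm}

\begin{proof}
By Proposition~\ref{prop-support} below, $\varphi$ is supported on the double cosets $Hl_bK$ with $b\in G_n$.
The double coset $Hl_bK$ depends only on $K_nbK_n$, because
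\[
l_{k_1bk_2}=\diag(\tran k_1^{-1},k_1)\,l_b\,\diag(\tran k_1,k_2).
\]
It meets $G^\flat$ only if $b\in G_n^\flat$.
Summing the identity of Proposition~\ref{prop-norm} over $K_n\backslash G_n^\flat/K_n$ gives
\[
\int_{H\backslash G^\flat}|\varphi(g)|^2\,dg\ \leq\ \int_{G_n^\flat}|c(b)|^2\,db\ <\ \infty.
\]
The same identity shows that $\varphi\neq0$, since $c\neq0$.

The vector $f_0$ generates $\pi$, so every $\varphi_{\lambda,f}$ is a finite linear combination of right translates of $\varphi$.
The space $E=\{\varphi_{\lambda,f}:f\in\pi\}$ is thus a nonzero quotient of $\pi$ consisting of functions that are square integrable modulo $ZH$.
It is admissible and has an invariant inner product, so each of its subrepresentations has an invariant complement.
By F1, however, no nonzero quotient of $\pi$ is the sum of two proper subrepresentations.
Hence $E$ is irreducible, and $E\cong\speh$.

Thus $\lambda$ descends to a nonzero $H$-invariant form on $\speh$, all of whose relative matrix coefficients are square integrable modulo $ZH$.
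By F4, every $H$-invariant form on $\speh$ is a multiple of this one.
\end{proof}

It remains to prove the two propositions.

\subsection{Step 1: the support}

\begin{prop}\label{prop-support}
If $\varphi(g)\neq0$, then $g\in Hl_bK$ for some $b\in G_n$.
\end{prop}

\begin{proof}
Let $\omega$ be the symplectic form on $F^{2n}$ with Gram matrix $\tran g\ve g$.
Its isometry group is $g^{-1}Hg$, whose Lie algebra is
\[
\mathfrak s=\{y\in\Mat_{2n}(F):\omega(yw,w')+\omega(w,yw')=0\text{ for all }w,w'\}.
\]
By \eqref{eq-equivariance}, $\chi$ is trivial on $K\cap g^{-1}Hg$.
For $y\in\mathfrak s\cap\Lambda$, the Cayley transform $(1+y/2)(1-y/2)^{-1}$ lies in $K\cap g^{-1}Hg$ and is congruent to $1+y$ modulo $\varpi^{2m}$.
Therefore
\[
\psi\big(\varpi^{-2m}\tr(\beta y)\big)=1\qquad\text{for all }y\in\mathfrak s\cap\Lambda.
\]
The pairing $\psi(\varpi^{-2m}\tr(xy))$ identifies $\Mat_{2n}(F)$ with its Pontryagin dual.
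Under it, $\Lambda$ is its own annihilator, and the annihilator of $\mathfrak s$ is its orthogonal space $\mathfrak s^\perp$ for the trace form.
The subgroup $\mathfrak s^\perp+\Lambda$ is open, hence closed, so it is the annihilator of $\mathfrak s\cap\Lambda$.
We conclude that there is
\[
T\in\mathfrak s^\perp\quad\text{with}\quad T\equiv\beta\pmod{\varpi^m}.
\]

For $w\in F^{2n}$, the operator $w'\mapsto\omega(w,w')w$ lies in $\mathfrak s$.
Pairing it with $T$ gives $\omega(w,Tw)=0$.
By polarization, $\omega(Tw,w')=\omega(w,Tw')$.
Hence $\omega(T^iw,T^jw)$ equals either $\omega(w'',w'')$ or $\omega(w'',Tw'')$, where $w''=T^{\lfloor(i+j)/2\rfloor}w$, and it vanishes in both cases.
In other words, every $T$-cyclic subspace is isotropic.

Let $k$ be the matrix with columns
\[
e_1,\ Te_1,\ \dots,\ T^{n-1}e_1,\qquad e_{n+1},\ Te_{n+1},\ \dots,\ T^{n-1}e_{n+1}.
\]
With $\beta$ in place of $T$ this would be the identity matrix, so $k\in K$.
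Its first $n$ columns span an isotropic subspace, and so do its last $n$ columns.
Consequently
\[
\tran(gk)\,\ve\,(gk)=\begin{pmatrix}0&b\\-\tran b&0\end{pmatrix}=\tran l_b\,\ve\,l_b
\]
for some $b\in G_n$.
This says that $gk\in Hl_b$.
\end{proof}

\subsection{Step 2: the volumes cancel}

\begin{prop}\label{prop-norm}
For every $b\in G_n$,
\[
\int_{H\backslash Hl_bK}|\varphi(g)|^2\,dg=\int_{K_nbK_n}|c(a)|^2\,da.
\]
\end{prop}

\begin{proof}
Put $\mu(b)=\vol(S\cap b\Lambda_n)$.
Since $\bar u(y)l_b=l_b\bar u(b^{-1}y)$, formula \eqref{eq-lambda} and Lemma~\ref{lem-generator} give
\begin{equation}\label{eq-value}
\varphi(l_b)=\nu(b)^{-(n+1)/2}\mu(b)\,c(b).
\end{equation}

Next we compute the volume of $H_b=H\cap l_bKl_b^{-1}$.
By \eqref{eq-iwahori},
\[
l_bKl_b^{-1}=u(\Lambda_nb^{-1})\diag(K_n,bK_nb^{-1})\,\bar u(b\Lambda_n).
\]
The map $a\mapsto\tran a^{-1}$ preserves $K_n$ and its measure, so \eqref{eq-cell} and \eqref{eq-haar} give
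\[
\vol(H_b)=\vol(S\cap\Lambda_nb^{-1})\,\vol(K_n\cap bK_nb^{-1})\,\mu(b).
\]
The map $y\mapsto\tran byb$ carries $S\cap\Lambda_nb^{-1}$ onto $S\cap\tran b\Lambda_n$.
The first factor is therefore $\nu(b)^{-(n+1)}\mu(\tran b)$.
The function $\mu$ is invariant under $\GL_n(\of)$ on the right, and also on the left, as one sees from the substitution $y\mapsto ky\,\tran k$.
Every double coset of $\GL_n(\of)$ contains a diagonal matrix, so $\mu(\tran b)=\mu(b)$.
The second factor is $\vol(K_nbK_n)^{-1}$.
Thus
\begin{equation}\label{eq-volume}
\vol(H_b)=\nu(b)^{-(n+1)}\mu(b)^2\,\vol(K_nbK_n)^{-1}.
\end{equation}

The set $H\backslash Hl_bK$ has volume $\vol(H_b)^{-1}$, and $|\varphi|$ is constant on it.
By \eqref{eq-value} and \eqref{eq-volume}, the left-hand side of the proposition is
\[
|\varphi(l_b)|^2\,\vol(H_b)^{-1}=|c(b)|^2\,\vol(K_nbK_n).
\]
This is the right-hand side, because $|c|$ is constant on $K_nbK_n$.
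\end{proof}

The proof of Theorem~\ref{thm-main} is complete.
We end with two remarks that it does not depend on.

\begin{rmk}
Two other known results follow by the same method.
If $\delta$ is supercuspidal, then $c$ has compact support modulo the centre, and the two propositions show that $\varphi$ has compact support modulo $ZH$.
Hence $\speh$ is relatively supercuspidal (cf.\ \cite[\S8]{KT08}).
If instead $\beta$ is a single Jordan block of size $2n$, then Step~1 would make all of $F^{2n}$ isotropic, so every function satisfying \eqref{eq-equivariance} vanishes.
Together with Lemma~\ref{lem-howe} for $G_{2n}$, whose proof needs only genericity, this shows that no irreducible generic representation of $G$ is $H$-distinguished \cite[Theorem~3.2.2]{HR}.
\end{rmk}

\begin{rmk}
Apart from F4, the hypothesis on $F$ was used only for the Cayley transform.
What Step~1 requires is that each $y\in\mathfrak s\cap\Lambda$ be congruent modulo $\varpi^{2m}$ to $k-1$ for some $k\in K\cap g^{-1}Hg$.
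This holds over any nonarchimedean local field.
Indeed, the elements $y$ with this property form an additive group.
Choose a basis of $\of^{2n}$ in which $\omega$ is an orthogonal sum of planes.
Distinct root spaces of $\mathfrak s$ occupy disjoint sets of matrix entries, so $\mathfrak s\cap\Lambda$ is generated by the root vectors and the diagonal matrices that it contains.
For a root vector $y$ we have $y^2=0$, and we take $k=1+y$.
For a diagonal $y$ with entries $a_i,-a_i$ on the $i$th plane, we take the diagonal $k$ with entries $1+a_i,(1+a_i)^{-1}$.
The proof thus embeds $\speh$ in the discrete spectrum of $X$ in every characteristic and residual characteristic, which is the generality of \cite{LO}.
\end{rmk}

\end{document}
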